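# Low-lying zeros of $L$-functions for Maass forms over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $n$-level densities, for every $n$, of everywhere unramified Hecke–Maass forms over a number field. Assuming the Riemann hypothesis only for Hecke characters, we show that they agree with those of $\mathrm{SO(even)}$ when the total Fourier support is below $2\log(\text{size of the family})/\log(\text{conductor})$. The spectral window and the field may both vary. In the eigenvalue aspect the support is $(-2,2)$ over totally real fields. Over imaginary quadratic fields it is $(-\frac32,\frac32)$, where Liu and Qi obtained $(-1,1)$ and expected no extension under this hypothesis. Under the generalized Riemann hypothesis, at least $\frac9{16}$ and $\frac49$ of the central values in these two cases are non-zero, in natural density.

## 1. Introduction

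According to Katz and Sarnak [KS], the zeros near $s=\frac12$ in a family of $L$-functions are distributed like the eigenvalues near $1$ in a classical compact group. For orthogonal families the prediction changes shape when the Fourier support of the test function passes $1$. Iwaniec, Luo and Sarnak [ILS] confirmed this transition for holomorphic forms over $\mathbb Q$, reaching the support $(-2,2)$ under the generalized Riemann hypothesis.

Liu and Qi [LQ1] took up the problem for Maass forms over an imaginary quadratic field of class number one. In the eigenvalue aspect they found, unconditionally, the $1$-level density for support in $(-1,1)$ and the $2$-level density for supports in $(-\frac12,\frac12)$. They judged it unlikely that one could pass $1$, even under the Riemann hypothesis for Hecke characters, because the complex Bessel integral varies very rapidly with the angle (see [LQ1, Remark 5.1]).

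In this paper we remove that obstruction. The argument works for all number fields and all $n$-level densities.

### 1.1. The Katz–Sarnak density conjecture

All our $L$-functions are self-dual with sign $+1$. Their non-trivial zeros can therefore be listed as $\frac12+i\gamma_f^{(j)}$, $j=\pm1,\pm2,\dots$, with $\gamma_f^{(-j)}=-\gamma_f^{(j)}$. We do not assume that the $\gamma_f^{(j)}$ are real.

**Definition 1.1 ($n$-level density).** Let $\phi_1,\dots,\phi_n$ be even Schwartz functions such that $\widehat\phi_j(y)=\int\phi_j(x)e^{-2\pi ixy}dx$ is supported in $[-\theta_j,\theta_j]$. We call $\theta=\theta_1+\dots+\theta_n$ the *total support*. For a scaling parameter $R$, put
$$D_n(f)=D_n(f,\phi_1,\dots,\phi_n)=\sum_{|j_1|,\dots,|j_n|\ \text{distinct}}\ \prod_{a=1}^n\phi_a\Big(\frac{\log R}{2\pi}\gamma_f^{(j_a)}\Big).$$

For the symmetry type $\mathrm{SO(even)}$, the conjecture says that the average of $D_n(f)$ tends to
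$$\mathcal W_n=\int_{\mathbb R^n}\prod_a\phi_a(x_a)\,\det\Big(\frac{\sin\pi(x_a-x_b)}{\pi(x_a-x_b)}+\frac{\sin\pi(x_a+x_b)}{\pi(x_a+x_b)}\Big)_{a,b\le n}dx.$$
In particular $\mathcal W_1=\widehat\phi_1(0)+\frac12\int_{-1}^1\widehat\phi_1(y)dy$.

### Setup

Let $F$ be a number field of degree $d$, signature $(r_1,r_2)$ and absolute discriminant $D$. For $v\mid\infty$ put $d_v=[F_v:\mathbb R]$. Let $d\mu_v(t)$ be $t\tanh(\pi t)dt$ if $v$ is real and $t^2dt$ if $v$ is complex.

Let $\mathscr B$ be a Hecke eigenbasis of the cusp forms on $\mathrm{PGL}_2(F)\backslash\mathrm{PGL}_2(\mathbb A_F)$ that are spherical at every place. For $F=\mathbb Q$ these are the even Maass forms. For the fields in [LQ1] they form the family $H^\star(1)$ of that paper. The spectral parameters $t_f=(t_{f,v})_{v\mid\infty}$ lie in $\mathbb R\cup i[-\frac7{64},\frac7{64}]$ by [BB]. Given a function $h$, write
$$\mathrm{Avg}(A)=\frac{\sum_{f\in\mathscr B}\omega_fh(t_f)A(f)}{\sum_{f\in\mathscr B}\omega_fh(t_f)},$$
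where the harmonic weight $\omega_f$ is a constant multiple of $1/L(1,\mathrm{Ad}f)$.

### 1.2. Main results

**Definition 1.2 (Weight functions).** Fix $K\ge1$, and let $1\le M\le T$. A *weight of type $(T,M)$* at $v$ is an even holomorphic function $h_v$ on $|\mathrm{Im}\,t|\le3$ with $h_v(\pm i/2)=0$ and
$$|h_v(t)|+\min(M,1+|t|)\,|h_v'(t)|\le Ke^{-(|\mathrm{Re}\,t|-T)^2/KM^2},\qquad\int_{\mathbb R}h_v\,d\mu_v\ge\frac{T^{d_v}M}K.$$
A *family* is a field $F$ together with $h=\prod_{v\mid\infty}h_v$, where $h_v$ has type $(T_v,M_v)$. Its *size* $V$ and its *conductor* $R$ are
$$V=D^{3/2}\prod_vT_v^{d_v}M_v,\qquad R\asymp D^2\prod_vT_v^{2d_v}.$$

An example is $(1-e^{-t^2-1/4})h_{T,M}(t)$, where $h_{T,M}(t)=e^{-(t-T)^2/M^2}+e^{-(t+T)^2/M^2}$. For a sequence of families with $R\to\infty$, put
$$\vartheta=\liminf\frac{2\log V}{\log R}.$$
Since $R^{1/2}\ll V\ll R$, we have $1\le\vartheta\le2$.

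**Theorem 1.3.** *Take any sequence of families with $d$ and $K$ fixed and $R\to\infty$. Assume the Riemann hypothesis for the $L$-functions of the unitary Hecke characters of the fields involved. Then for every $n\ge1$ and all test functions of total support $\theta<\vartheta$,*
$$\lim\mathrm{Avg}(D_n)=\mathcal W_n.$$

Nothing is assumed about the zeros of $L(s,f)$. Heuristically, $\vartheta$ is the limit for a theorem of this kind, since a single form with a zero close to $1$ would contribute about $R^{\theta/2}/V$.

#### 1.2.1. Low-lying zeros in the $t_f$-aspect

**Corollary 1.4.** *Fix $F$, assume the Riemann hypothesis for its Hecke characters, and let $T\to\infty$. Then $\mathrm{Avg}(D_n)\to\mathcal W_n$ in each of the following cases.*

1. *Each $h_v$ has type $(T,T)$, and $\theta<2-r_2/d$.*
2. *$F$ is imaginary quadratic, $h=h_{T,M}$ with $M=T^\mu$ and $0<\mu<1$, and $\theta<1+\mu/2$.*
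3. *$F=\mathbb Q$, $h$ is as in (2), and $\theta<1+\mu$.*

Case (2) is the situation of [LQ1, Theorems 1.6 and 1.7]. Case (3) extends the even part of [LQ1, Theorem A.3], for the Gaussian weight, to all $n$ and removes the condition $\mu>\frac13$.

#### 1.2.2. Low-lying zeros in the discriminant aspect

**Corollary 1.5.** *Keep the weights $h_v$ fixed, and let $F$ run through fields of a given signature with $D\to\infty$. Under the Riemann hypothesis for Hecke characters, $\mathrm{Avg}(D_n)\to\mathcal W_n$ for $\theta<\frac32$.*

#### 1.2.3. Natural density and non-vanishing

**Theorem 1.6.** *In Theorem 1.3, assume also the Riemann hypothesis for all $L(s,f)$ and $L(s,\mathrm{Ad}f)$, and let each $h_v$ be non-negative on $\mathbb R\cup i[-\frac12,\frac12]$. Then the conclusion remains true with the weights $\omega_f$ deleted. If $F$ is fixed, it is also true for the plain average over*
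$$\mathscr B(T)=\{f\in\mathscr B:|t_{f,v}|\le T\text{ for all }v\},$$
*with $R=T^{2d}$ and $\vartheta=2-r_2/d$.*

**Corollary 1.7.** *In each of the averages in Theorem 1.6, the proportion of $f$ with $L(\frac12,f)\ne0$ is at least $(1-\frac1{2\vartheta})^2-o(1)$.*

For $\mathscr B(T)$ this proportion is $\frac9{16}$ when $F$ is totally real, and it is at least $\frac49$ for every $F$. It is also $\frac49$ in the discriminant aspect. For comparison, Liu and Qi [LQ2] obtain $\frac13$ unconditionally, with harmonic weights, over imaginary quadratic fields of class number one.

### 1.3. Earlier work and the method

Over $\mathbb Q$, Maass forms are treated in [AM] and [Č+]. Higher moments for holomorphic forms of large level are computed in [HM] and [Co+]. Supports beyond $2$ are known when the family is enlarged by an average over the level [BCL, CLL, CLM]. Over other fields there are level-aspect results [LM, LQ1] and general results with small support [ST]. To our knowledge, the transition at $1$ had not been reached in an Archimedean aspect over any field but $\mathbb Q$, nor in the discriminant aspect.

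Recent preprints [E, L] announce the Riemann hypothesis for Hecke characters of finite order. We have neither checked nor used them. For $F=\mathbb Q$ that statement is exactly the hypothesis of Theorem 1.3. For other fields we also need characters of infinite order.

From [ILS] we take the idea of expanding Kloosterman sums in multiplicative characters, with the trivial character producing the transition. We expand at the Archimedean places as well, using the fact that the Mellin transform of a Bessel kernel is a gamma factor [CPS, Q1]. The main new point is Lemma 3.1. A difference equation for the gamma factor bounds the $L^1$-norm of the Mellin transform, on a line just left of $\mathrm{Re}\,s=-\frac12$, essentially by the total variation of $h$. No angular derivative appears. All $n$ are then handled together by one generating function, which we match with an identity of Basor and Ehrhardt [BE].

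### Notation

The letter $\mathfrak p$ denotes a prime ideal, and $q$ is always its norm. We write $\mathfrak d$ for the different, $\kappa$ for the residue of $\zeta_F$ at $1$, and $\|\cdot\|$ for the local or idelic module. Put $L=\log R$ and $X=R^\theta$. Implied constants may depend on $d,n,K,\varepsilon$ and the $\phi_j$, but not on $F$ unless $F$ is fixed.

## 2. Preliminaries

### 2.1. Hecke–Maass forms and their $L$-functions

Let $\Gamma_v(s)$ be $\pi^{-s/2}\Gamma(s/2)$ for real $v$ and $2(2\pi)^{-s}\Gamma(s)$ for complex $v$. For $f\in\mathscr B$ the function
$$D^sL(s,f)\prod_{v\mid\infty}\Gamma_v(s+it_{f,v})\Gamma_v(s-it_{f,v})$$
is entire and invariant under $s\mapsto1-s$. If $\alpha_{\mathfrak p}^{\pm1}$ are the Satake parameters, the Hecke eigenvalues are $\lambda_f(\mathfrak p^m)=U_m(\alpha_{\mathfrak p})$, where $U_m(\alpha)=\alpha^m+\alpha^{m-2}+\dots+\alpha^{-m}$.

### 2.2. Hecke characters

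For $v\mid\infty$ put $d^\times x=dx/\|x\|$, where $dx$ is Lebesgue measure on $\mathbb R$ and twice Lebesgue measure on $\mathbb C$. At finite places give the units volume $1$. The norm-one idele classes then have volume $\kappa\sqrt D$.

Let $\mathcal X$ be the group of unitary characters of $\mathbb A_F^\times/F^\times$. Give each component $\{\chi\|\cdot\|^{i\tau}\}$ the measure $d\chi=d\tau/2\pi$. For $\chi\in\mathcal X$ with conductor $\mathfrak q_\chi$, write $\chi_v(x)=(x/|x|)^{k_v}\|x\|^{i\tau_v}$ at $v\mid\infty$, with $k_v\in\{0,1\}$ or $k_v\in\mathbb Z$. Put
$$C(\chi)=D\,\mathrm N\mathfrak q_\chi\prod_v(2+|k_v|+|\tau_v|).$$
The Poisson formula is
$$\sum_{a\in F^\times}\Theta(a)=\frac1{\kappa\sqrt D}\int_{\mathcal X}\int_{\mathbb A_F^\times}\Theta(x)\chi(x)\,d^\times x\,d\chi.\tag{2.1}$$
It holds when $\Theta$ is continuous and integrable, its periodization converges locally uniformly, and its transform is integrable on $\mathcal X$ or non-negative.

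**Lemma 2.1.** *Fix $\mathfrak q$, $(k_v)$ and real numbers $m_v$. The characters with $\mathfrak q_\chi\mid\mathfrak q$, with these $k_v$, and with all $|\tau_v-m_v|\le1$ form a set of measure $O(\kappa\sqrt D\,\mathrm N\mathfrak q)$.*

*Proof.* In (2.1), take for the finite part of $\Theta$ the indicator function of the unit ideles congruent to $1$ modulo $\mathfrak q$. At $v\mid\infty$ take
$$\max\big(0,1-\big|\log\|x\|\big|\big)\,(x/|x|)^{-k_v}\|x\|^{-im_v}.$$
The transform is non-negative, and it is $\gg1/\mathrm N\mathfrak q$ on the set in question. The left side is at most the number of algebraic integers of degree at most $d$ whose conjugates are all bounded by $e$. This is $O(1)$. ∎

We need three standard consequences of the Riemann hypothesis for Hecke characters; see [IK, §5.7]. Let $\delta_\chi=1$ if $\chi=\|\cdot\|^{i\tau}$, and $\delta_\chi=0$ otherwise. For $x\ge1$,
$$\sum_{q\le x}\chi(\mathfrak p)\log q=\delta_\chi\frac{x^{1-i\tau}}{1-i\tau}+O\big(x^{1/2}\log^2(xC(\chi))\big),\tag{2.2}$$
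$$1/L(1,\chi)\ll C(\chi)^\varepsilon,\qquad1/\kappa\ll D^\varepsilon,\tag{2.3}$$
$$\sum_{q\le x}\frac{\log q}q=\log x+O(\log\log3D),\qquad z\zeta_F(1+z)=\kappa\,e^{O(|z|\log\log3D)}.\tag{2.4}$$
The last formula is for $|z|\le\frac14$ with $z\ll1/\log3D$.

### 2.3. The spectral Kuznetsov trace formula

The Bessel kernel at a real place is given, for $x>0$, by
$$B_t(x)=\frac{\pi}{\sin\pi it}\big(J_{-2it}(4\pi\sqrt x)-J_{2it}(4\pi\sqrt x)\big),\qquad B_t(-x)=4\cosh(\pi t)K_{2it}(4\pi\sqrt x).$$
At a complex place it is
$$B_t(z^2)=\frac{2\pi^2}{\sin2\pi it}\big(J_{-2it}(4\pi z)J_{-2it}(4\pi\bar z)-J_{2it}(4\pi z)J_{2it}(4\pi\bar z)\big).$$

Call $h_v$ *admissible* if it is even and holomorphic on $|\mathrm{Im}\,t|\le3$, is $O(e^{-c|t|^2})$ there for some $c>0$, and vanishes at $\pm i/2$. For a product $h$ of admissible functions, put
$$H=\prod_v\int_{\mathbb R}h_v\,d\mu_v,\qquad H_v(x)=\int_{\mathbb R}h_v(t)B_t(x)\,d\mu_v(t).$$

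Let $\delta$ be a finite idele generating $\mathfrak d$. Compose the standard additive character of $F_{\mathfrak p}$ with division by $\delta_{\mathfrak p}$ to obtain a character $\psi_{\mathfrak p}$ of conductor $\mathcal O_{\mathfrak p}$. For integral ideals $\mathfrak n,\mathfrak c$ and $(a)=\mathfrak n\mathfrak c^{-2}\mathfrak d^{-2}$, define
$$S(a;\mathfrak c)=\prod_{\mathfrak p^j\|\mathfrak c}\ \sum_{u\in(\mathfrak p^{-j}/\mathcal O_{\mathfrak p})^\times}\psi_{\mathfrak p}\big(u+a\delta_{\mathfrak p}^2/u\big),$$
where $u$ runs over the classes of exact order $-j$. If $\mathfrak n=(\nu)$, $\mathfrak c\mathfrak d=(c)$ and $a=\nu/c^2$, this is the Kloosterman sum $S(\nu,1;c)$ of [LQ1].

Let $\mathcal X_0$ be the set of $\chi$ with $\mathfrak q_\chi=(1)$ and all $k_v=0$. For such $\chi$ put $\tau_\chi=(\tau_v)$, and define $\lambda_\chi$ multiplicatively by $\lambda_\chi(\mathfrak p^m)=U_m(\chi(\mathfrak p))$.

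**Proposition 2.2 (Kuznetsov formula).** *There are $c,c'>0$, depending only on $(r_1,r_2)$, such that with $\omega_f=c\,D^{-3/2}/L(1,\mathrm{Ad}f)$ we have*
$$\sum_{f\in\mathscr B}\omega_fh(t_f)\lambda_f(\mathfrak n)+\Xi(\mathfrak n;h)=\delta_{\mathfrak n,(1)}H+\mathrm{KB}(\mathfrak n;h),$$
*where*
$$\Xi(\mathfrak n;h)=\frac{c'}{\kappa D^{3/2}}\int_{\mathcal X_0}\frac{h(\tau_\chi)\lambda_\chi(\mathfrak n)}{|L(1,\chi^2)|^2}\,d\chi,$$
$$\mathrm{KB}(\mathfrak n;h)=\frac1{\sqrt D}\sum_{\mathfrak c}\ \sum_{(a)=\mathfrak n\mathfrak c^{-2}\mathfrak d^{-2}}\frac{S(a;\mathfrak c)}{\mathrm N\mathfrak c}\prod_{v\mid\infty}H_v(a).$$

This is the formula of Bruggeman and Miatello [BM], in the form of [V, Proposition 1] and [Q2, Proposition 3.5], divided by the constant of its diagonal term. We have indexed the Kloosterman terms by the argument $a$ of the Bessel integral, which occurs twice in those references. The continuous spectrum is written over all of $\mathcal X_0$, and the spectral weights are evaluated by the Rankin–Selberg method [MV, §2.2].

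The size of the constant in $\Xi$ matters only when $F$ varies. If the maximal compact subgroup at the finite places has volume $1$, then the cusps have total cross-section $\asymp\kappa D$ and the diagonal constant is $\asymp\sqrt D$. Their product is the denominator $\kappa D^{3/2}$.

## 3. Analysis of Bessel integrals

### 3.1. The Mellin transform

Fix $v\mid\infty$, and put
$$g_k(z)=\frac{\Gamma_v(z+|k|/d_v)}{\Gamma_v(1-z+|k|/d_v)},\qquad\gamma(s,k,t)=(-1)^kg_k(s+it)g_k(s-it).$$
Note that $\gamma(\frac12,k,t)=(-1)^k$. For bounded $x$ with $x+|k|/d_v\ge\frac14$, Stirling's formula gives
$$g_k(x+iy)\ll(1+|k|+|y|)^{d_v(x-1/2)}.\tag{3.1}$$

The kernel satisfies $B_t(x)\ll e^{O(|t|)}\min(\|x\|^{-\varepsilon},\|x\|^{-1/4})$, and its Mellin transform is $\gamma$; see [Q1]. So for $0<\mathrm{Re}\,s<\frac14$,
$$\int_{F_v^\times}H_v(x)(x/|x|)^k\|x\|^sd^\times x=\int_{\mathbb R}h_v(t)\gamma(s,k,t)\,d\mu_v(t)=:G_v(s,k).\tag{3.2}$$
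The second integral defines $G_v$ for all $\mathrm{Re}\,s>0$. Put
$$h_v^*(t)=\sup_{|y|\le1}\Big(\frac{|h_v(t+iy)|}{1+|t|}+|h_v'(t+iy)|\Big),\qquad\mathcal N(h_v)=\int_{\mathbb R}h_v^*(t)\,dt.$$

**Lemma 3.1.** *Let $h_v$ be admissible. Then $G_v(s,k)$ extends holomorphically to $\mathrm{Re}\,s>-1$, with polynomial growth in vertical strips. For $0<\varepsilon\le\frac14$,*
$$G_v(-\tfrac12-\varepsilon+i\tau,k)\ll_\varepsilon\frac{\mathcal N(h_v)}{\big((1+|k|)(1+|\tau|)\big)^{1+\varepsilon}}.$$

*Proof.* Put $\rho=1/d_v$. The recurrence for $\Gamma$ shows that $4\pi^2g_k(z+2\rho)/g_k(z)$ equals $-z(z+1)$ at a real place and $k^2/4-z^2$ at a complex place. Apply this at $z=s+it$ and at $z=s-it$, and subtract. In both cases,
$$(s+\rho-\tfrac12)\,t\,\gamma(s,k,t)=i\pi^2\big(\gamma(s+\rho,k,t-i\rho)-\gamma(s+\rho,k,t+i\rho)\big).$$

Let $p$ be holomorphic and rapidly decreasing on $|\mathrm{Im}\,t|\le\rho$, and put $\Delta p(t)=p(t+i\rho)-p(t-i\rho)$. For $\mathrm{Re}\,s>0$ the function $\gamma(s+\rho,k,t)$ has no pole in this strip. Shifting contours gives
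$$\int_{\mathbb R}p(t)\,t\,\gamma(s,k,t)\,dt=\frac{i\pi^2}{s+\rho-\frac12}\int_{\mathbb R}\Delta p(t)\,\gamma(s+\rho,k,t)\,dt.\tag{3.3}$$
The singularity at $s+\rho=\frac12$ is removable, because $\gamma(\frac12,k,t)$ is constant and $\int\Delta p=0$.

In the estimates that follow, $s=-\frac12-\varepsilon+i\tau$ and $w_\pm=1+|k|+|\tau\pm t|$. Observe that
$$w_+w_-\ge(1+|k|)(1+|\tau|+|t|).$$

*Real places.* Take $p(t)=h_v(t)\tanh\pi t$. It is holomorphic on $|\mathrm{Im}\,t|\le1$ because $h_v(\pm i/2)=0$, so (3.3) continues $G_v$ to $\mathrm{Re}\,s>-1$. Since $\tanh\pi t$ has period $i$, we have $\Delta p\ll h_v^*$. By (3.1),
$$\gamma(s+1,k,t)\ll(w_+w_-)^{-\varepsilon}\le(1+|\tau|)^{-\varepsilon},$$
and the bound follows.

*Complex places, $k\ne0$.* Take $p(t)=th_v(t)$. The function $\gamma(s+\frac12,k,t)$ is holomorphic for $\mathrm{Re}\,s>-1$, which gives the continuation. By (3.1),
$$\Delta p(t)\,\gamma(s+\tfrac12,k,t)\ll\frac{(1+|t|)h_v^*(t)}{(w_+w_-)^{1+2\varepsilon}}\le\frac{h_v^*(t)}{(1+|k|)^{1+2\varepsilon}(1+|\tau|)^{2\varepsilon}},$$
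and again the bound follows.

*Complex places, $k=0$.* With the same $p$ we have $\Delta p(0)=0$, so $p_1(t)=\Delta p(t)/t$ is holomorphic. A second use of (3.3) gives
$$G_v(s,0)=\frac{-\pi^4}{s(s+\frac12)}\int_{\mathbb R}\Delta p_1(t)\,\gamma(s+1,0,t)\,dt.$$
Here $\Delta p_1\ll h_v^*$ and $\gamma(s+1,0,t)\ll1$, which suffices.

Polynomial growth is clear from these formulas. ∎

By (3.2), Mellin inversion and a shift of contour, $H_v$ is the inverse Mellin transform of $G_v$ on each line in Lemma 3.1. (To justify the shift, insert a factor $e^{\lambda s^2}$ and let $\lambda\to0^+$.) Taking $\varepsilon=\frac14$, we obtain
$$H_v(x)\ll_{h_v}\min(\|x\|^{3/4},\|x\|^{-1/4}).\tag{3.4}$$
Hence the first integral in (3.2) represents $G_v$ for $-\frac34<\mathrm{Re}\,s<\frac14$.

### 3.2. Expansion of $\mathrm{KB}(\mathfrak n;h)$ in Hecke characters

Put $G(s,\chi)=\prod_vG_v(s+i\tau_v,k_v)$.

**Proposition 3.2.** *For $-\frac34<s<-\frac12$,*
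$$\mathrm{KB}(\mathfrak n;h)=\frac1\kappa\int_{\mathcal X}G(s,\chi)\,D^{2s-1}\chi(\delta)^{-2}\prod_{\mathfrak p}Z_{\mathfrak p}(\mathrm{ord}_{\mathfrak p}\mathfrak n;s,\chi)\,d\chi.$$
*If $\chi$ is unramified at $\mathfrak p$ and $w=\chi(\mathfrak p)q^{-s}$, then*
$$Z_{\mathfrak p}(0)=1+\frac{w^{-2}}{q(q-1)},\qquad Z_{\mathfrak p}(m)=w^m\Big(1-\frac{w^{-2}}q\Big)\quad(m\ge1).\tag{3.5}$$
*If $\mathfrak p^r\|\mathfrak q_\chi$ with $r\ge1$, then*
$$|Z_{\mathfrak p}(0)|=\frac{q^{r(2s-1)}}{1-1/q},\qquad Z_{\mathfrak p}(m)=0\quad(m\ge1).\tag{3.6}$$

*Proof.* Fix $\mathfrak c$. At $\mathfrak p$ write $m=\mathrm{ord}\,\mathfrak n$ and $j=\mathrm{ord}\,\mathfrak c$. Define $S_{\mathfrak p}$ on $F_{\mathfrak p}^\times$ to vanish unless $\mathrm{ord}\,x=m-2j$. On that set let it be $1$ if $j=0$, and
$$S_{\mathfrak p}(x)=\Big(1-\frac1q\Big)\int_{\mathrm{ord}\,u=-j}\psi_{\mathfrak p}(u+x/u)\,d^\times u\qquad\text{if }j\ge1.$$
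By the product formula, the inner sum in $\mathrm{KB}$ is $\sum_{a\in F^\times}\Theta(a)$, where
$$\Theta(x)=\|x\|^s\prod_{v\mid\infty}H_v(x_v)\prod_{\mathfrak p}S_{\mathfrak p}(x_{\mathfrak p}\delta_{\mathfrak p}^2).$$
Formula (2.1) applies, by (3.4) and Lemmas 2.1 and 3.1. The Archimedean integrals give $G(s,\chi)$, and the translation by $\delta^2$ gives $D^{2s}\chi(\delta)^{-2}$.

For $j=0$ the transform of $S_{\mathfrak p}$ is $w^m$ if $\chi_{\mathfrak p}$ is unramified, and $0$ otherwise. For $j\ge1$ the substitution $x=uu'$ shows that it is $(1-1/q)I_{-j}I_{m-j}$, where
$$I_l=\int_{\mathrm{ord}\,u=l}\psi_{\mathfrak p}(u)\chi_{\mathfrak p}(u)\|u\|^sd^\times u.$$
In the unramified case $I_l=w^l$ for $l\ge0$, $I_{-1}=-w^{-1}/(q-1)$, and $I_l=0$ for $l\le-2$. In the ramified case $I_l=0$ unless $l=-r$, and $I_{-r}$ is a Gauss sum of modulus $q^{r(s-1/2)}/(1-1/q)$. Summing over $j$ gives (3.5) and (3.6).

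The same calculation with absolute values bounds the sum over $\mathfrak c$ by $O_{\mathfrak n}(\mathrm N\mathfrak q_\chi^{2s-1+\varepsilon})$. By Lemmas 2.1 and 3.1, that sum may be moved inside the integral. ∎

## 4. The explicit formula

From now on we assume the hypotheses of Theorem 1.3. As in [ILS, §4] and [LQ1, §4],
$$D_1(f,\phi)=\frac{2\log D}L\widehat\phi(0)+\sum_{v\mid\infty}A_v(t_{f,v})-\sum_{\mathfrak p}\sum_{k\ge1}x_{\mathfrak p,k}(\alpha_{\mathfrak p}^k+\alpha_{\mathfrak p}^{-k}),\tag{4.1}$$
where, with $\ell=\ell_{\mathfrak p}=(\log q)/L$,
$$A_v(t)=\frac2L\sum_\pm\int_{\mathbb R}\frac{\Gamma_v'}{\Gamma_v}\Big(\frac12\pm it+\frac{2\pi ix}L\Big)\phi(x)\,dx,\qquad x_{\mathfrak p,k}=\frac{2\ell\,\widehat\phi(k\ell)}{q^{k/2}}.$$

### 4.1. A generating function

We work in the algebra $\mathcal A=\mathbb C[\xi_1,\dots,\xi_n]/(\xi_1^2,\dots,\xi_n^2)$ and take $\phi=\sum_j\xi_j\phi_j$. Then $\prod_jD_1(f,\phi_j)$ is the coefficient of $\xi_1\cdots\xi_n$ in $\exp D_1(f,\phi)$. For nilpotent $x\in\mathcal A$, both $\exp x$ and $\log(1+x)$ are polynomials in $x$ of degree at most $n$.

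Write $\xi_J=\prod_{j\in J}\xi_j$ and $\theta_J=\sum_{j\in J}\theta_j$. For $\eta\ge0$ we use the submultiplicative norm
$$\Big|\sum_Jc_J\xi_J\Big|_\eta=\sum_J|c_J|R^{-\eta\theta_J}.$$
It satisfies $|\cdot|_0\le X^\eta|\cdot|_\eta$. Define
$$P(u)=2\int_0^\infty\widehat\phi(y)e^{uy}dy,\qquad\Psi(u)=P(u)+P(-u),\qquad Q=\int_0^\infty\big(\widehat\phi(y)+2y\widehat\phi(y)^2\big)dy.$$
Since $\Psi$ is an integral over the whole line, partial integration gives
$$|\Psi(u)|_\eta\ll(1+|u|)^{-2}\qquad(|\mathrm{Re}\,u|\le\eta L+1).\tag{4.2}$$

Put
$$\tilde h(t)=e^{2\widehat\phi(0)\log D/L}\prod_vh_v(t_v)e^{A_v(t_v)},$$
$$E_{\mathfrak p}(\alpha)=\exp\Big(-\sum_kx_{\mathfrak p,k}(\alpha^k+\alpha^{-k})\Big)=\sum_{m\ge0}b_{\mathfrak p}(m)U_m(\alpha).$$
The last sum is finite, and $E_{\mathfrak p}=1$ for $q>X$. With $b(\mathfrak n)=\prod_{\mathfrak p}b_{\mathfrak p}(\mathrm{ord}_{\mathfrak p}\mathfrak n)$, formula (4.1) becomes
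$$h(t_f)\exp D_1(f,\phi)=\tilde h(t_f)\sum_{\mathfrak n}b(\mathfrak n)\lambda_f(\mathfrak n).\tag{4.3}$$

Let $\tilde G(s,\chi)$ be the transform of §3 attached to $\tilde h$. The letter $H$ still refers to $h$, so $H\asymp VD^{-3/2}$. Finally put
$$Z(s,\chi)=\prod_{\mathfrak p}\sum_mb_{\mathfrak p}(m)Z_{\mathfrak p}(m;s,\chi).$$
For $\chi=1$, formula (3.5) defines this as a holomorphic function on $\mathrm{Re}\,s<\frac12$.

### 4.2. The Archimedean factors

**Lemma 4.1.** *The coefficients of $h_ve^{A_v}$ are admissible. Moreover:*

(a) *For $\eta=\frac12+\varepsilon$ with $0<\varepsilon<\frac14$,*
$$|\tilde G(-\eta,\chi)|_\eta\ll L^{O(1)}\prod_v\big((1+|k_v|)(1+|\tau_v|)\big)^{-1-\varepsilon}.$$

(b) *Let $s=\frac12-u/L$, with $\mathrm{Re}\,u=1$ or $u=0$. Then $\tilde G(s,1)D^{2s-1}/H$ is uniformly bounded, and for fixed $u$ it tends to $e^{\widehat\phi(0)-u}$.*

*Proof.* Move the contour in $A_v$ to $\mathrm{Im}\,x=-\eta L/2\pi$. This continues $A_v$ to $|\mathrm{Im}\,t|<\frac12+\eta$, with logarithmic growth. As $\eta$ may be taken arbitrarily large, admissibility follows.

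On the new contour $|\phi(x)|_\eta\ll(1+|\mathrm{Re}\,x|)^{-4}$. So for $\eta=\frac12+\varepsilon$ and $|\mathrm{Im}\,t|\le1$,
$$|A_v(t)|_\eta\ll\log(2+|t|),\qquad|A_v'(t)|_\eta\ll(1+|t|)^{-1}.$$
Measured in $|\cdot|_\eta$, the quantity $\mathcal N(h_ve^{A_v})$ is therefore
$$\ll\int_{\mathbb R}\Big(\frac1{M_v}+\frac1{1+|t|}\Big)e^{-(|t|-T_v)^2/KM_v^2}\log^n(2+|t|)\,dt\ll L^{n+1}.$$
Lemma 3.1 now gives (a).

For (b), let $t$ be real and put $y_v(t)=2d_v\log(1+|t|)/L$. By Stirling's formula,
$$A_v(t)=\widehat\phi(0)y_v(t)+O(1/L),\qquad\gamma(s,0,t)\ll1.$$
For fixed $u$ we also have $\gamma(s,0,t)=e^{-uy_v(t)}+O_u(1/L)$. Definition 1.2 gives, for each $m\ge0$,
$$\int_{\mathbb R}|h_v(t)|\,\Big|\log\frac{1+|t|}{T_v}\Big|^md\mu_v(t)\ll_mT_v^{d_v}M_v.$$
This proves boundedness. It also lets us replace $y_v(t)$ by $2d_v\log T_v/L$, with an error $O_u(1/L)$ after division by $H$. The limit follows from $2\log D+\sum_v2d_v\log T_v=L+O(1)$. ∎

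### 4.3. The finite factors

Put $\Psi_{\chi,\eta}=\Psi((\frac12+\eta-i\tau)L)$ if $\chi=\|\cdot\|^{i\tau}$, and $\Psi_{\chi,\eta}=0$ otherwise. Partial summation in (2.2) gives, for $0\le\eta\le1$,
$$\Big|\sum_{\mathfrak p}x_{\mathfrak p,1}\chi(\mathfrak p)q^\eta-\Psi_{\chi,\eta}\Big|_\eta\ll\log^2(RC(\chi)).\tag{4.4}$$
Indeed, the main term of (2.2) produces $P(u)$ at $u=(\frac12+\eta-i\tau)L$, and $P(-u)\ll1$ there.

**Lemma 4.2.** (a) *For $\eta=\frac12+\varepsilon$ with $0<\varepsilon<\frac14$,*
$$\big|Z(-\eta,\chi)e^{\Psi_{\chi,\eta}}\big|_\eta\ll\mathrm N\mathfrak q_\chi^{-2-3\varepsilon/2}\log^{2n}(RC(\chi)).$$

(b) *We have $b((1))\to e^Q$. For $s=\frac12-u/L$ with $\mathrm{Re}\,u=1$, the quotient $Z(s,1)/\kappa L$ is uniformly bounded, and for fixed $u$ it tends to $e^{Q+P(-u)-P(u)}/2u$.*

*Proof.* Let $q\le X$, so that $\ell\ll1$, and drop $\mathfrak p$ from the notation. For $\eta\ge0$ put $\beta=q^{-1/2-\eta}$. The coefficient of $\xi_j$ in $x_k$ vanishes unless $q^k\le R^{\theta_j}$, so $|x_k|_\eta\ll\ell\beta^k$.

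The number $b(m)$ is the coefficient of $\alpha^m$ in $E$ minus that of $\alpha^{m+2}$. Expanding the exponential, we find in the norm $|\cdot|_\eta$ that
$$b(0)=1+\tfrac12x_1^2+x_2+O(\ell\beta^4),\qquad b(1)=-x_1+O(\ell\beta^3),\qquad b(m)\ll\ell m^n\beta^m\quad(m\ge1).\tag{4.5}$$
Write $\sum_mb(m)Z_{\mathfrak p}(m)=Z_{\mathfrak p}(0)Y_{\mathfrak p}$. Then $Y_{\mathfrak p}-1$ is nilpotent, and it vanishes for $q>X$.

(a) At an unramified prime $|w|=q^\eta$, so (3.5) and (4.5) give $\log Y_{\mathfrak p}=-x_1w+O(1/q)$. At a ramified prime $Y_{\mathfrak p}=b(0)$, so $\log Y_{\mathfrak p}\ll1/q$. By (4.4), the nilpotent element $\Psi_{\chi,\eta}+\sum_{\mathfrak p}\log Y_{\mathfrak p}$ has norm $O(\log^2(RC(\chi)))$. Its exponential thus has norm $O(\log^{2n}(RC(\chi)))$. Finally, $\prod_{\mathfrak p}Z_{\mathfrak p}(0)\ll\mathrm N\mathfrak q_\chi^{-2-3\varepsilon/2}$ by (3.5) and (3.6).

(b) We now use the norm $|\cdot|_0$. Here $w=q^{-1/2}e^{u\ell}$ and $w^{-2}/q=e^{-2u\ell}$. The product
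$$Z_0(s)=\prod_{\mathfrak p}Z_{\mathfrak p}(0)=\prod_{\mathfrak p}\Big(1+\frac{q^{2s-1}}{q-1}\Big)$$
is $\zeta_F(2-2s)$ times an Euler product that is holomorphic and $O(1)$ for $|s-\frac12|\le\frac1{10}$ and equals $1$ at $s=\frac12$. By (2.4), $Z_0(s)/\kappa L\to1/2u$ for fixed $u$.

By (4.5), each local factor of $Z(s,1)$ with $q\le X$ has norm at most $Z_{\mathfrak p}(0;\mathrm{Re}\,s,1)+O(\ell/q)$. Since $\sum_{q\le X}\ell/q\ll1$, we get
$$Z(s,1)\ll Z_0(\tfrac12-1/L)\ll\kappa L$$
uniformly on the line.

For fixed $u$ and large $L$ we have $1/Z_{\mathfrak p}(0)=1+O(1/q)$. Hence
$$\log Y_{\mathfrak p}=\frac\ell q\Big(2\ell\widehat\phi(\ell)^2+2\widehat\phi(2\ell)-2\widehat\phi(\ell)(e^{u\ell}-e^{-u\ell})\Big)+O\Big(\frac\ell{q^2}\Big).$$
The errors sum to $O(1/L)$. By (2.4), the measure with mass $\ell_{\mathfrak p}/q$ at each point $\ell_{\mathfrak p}$ tends to Lebesgue measure on $[0,\infty)$. Thus $\sum_{\mathfrak p}\log Y_{\mathfrak p}\to Q-P(u)+P(-u)$. Keeping only the first two terms in the bracket gives $\sum_{\mathfrak p}\log b_{\mathfrak p}(0)\to Q$. ∎

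## 5. Proof of the theorems

### 5.1. Proof of Theorem 1.3

Define
$$\mathcal L(\phi)=e^{\widehat\phi(0)+Q}\Big(1+\frac1{2\pi i}\int_{(1)}e^{P(-u)-P(u)}\big(1-e^{\Psi(u)}\big)e^{-u}\frac{du}{2u}\Big).$$

**Proposition 5.1.** *If $\theta<\vartheta$, then*
$$\frac1H\sum_f\omega_fh(t_f)\exp D_1(f,\phi)\to\mathcal L(\phi).$$

*Proof.* Apply Proposition 2.2 to (4.3), coefficient by coefficient. Since $\theta<\vartheta$, we can fix $\eta=\frac12+\varepsilon$ so that $X^\eta/V$ is bounded by a negative power of $R$.

*The diagonal term.* It equals $b((1))\tilde G(\frac12,1)$. After division by $H$ it tends to $e^{\widehat\phi(0)+Q}$, by Lemmas 4.1(b) and 4.2(b).

*The Eisenstein term.* For $\chi\in\mathcal X_0$ we have $\sum_{\mathfrak n}b(\mathfrak n)\lambda_\chi(\mathfrak n)=\prod_{\mathfrak p}E_{\mathfrak p}(\chi(\mathfrak p))$. The terms with $k\ge2$ contribute $O(1)$ to the exponent. For $k=1$ we use (4.4) with the norm $|\cdot|_0$ and (4.2) with the norm $|\cdot|_{1/2}$. This gives
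$$\Big|\prod_{\mathfrak p}E_{\mathfrak p}(\chi(\mathfrak p))\Big|_0\ll\log^{2n}(RC(\chi))\Big(1+\frac{\delta_\chi X^{1/2}}{(1+|\tau|)^2}\Big).$$
By Lemma 2.1 and (2.3), for every $\varepsilon'>0$ the Eisenstein term divided by $H$ is
$$\ll\frac{R^{\varepsilon'}}H\Big(\frac{\prod_vM_v}D+\frac{X^{1/2}}{D^{3/2}}\Big)\ll R^{\varepsilon'}\Big(R^{-1/2}+\frac{X^{1/2}}V\Big).\tag{5.1}$$
This tends to $0$ for small $\varepsilon'$.

*The Kloosterman–Bessel term.* By Proposition 3.2 it equals
$$\frac1\kappa\int_{\mathcal X}\tilde G(-\eta,\chi)D^{-2\eta-1}\chi(\delta)^{-2}Z(-\eta,\chi)\,d\chi.$$
Split it by inserting $1=e^{\Psi_{\chi,\eta}}+(1-e^{\Psi_{\chi,\eta}})$.

By Lemmas 2.1, 4.1(a) and 4.2(a), the first part has $|\cdot|_\eta$-norm
$$\ll\frac{L^{O(1)}}{\kappa D^2}\cdot\kappa\sqrt D\sum_{\mathfrak q}\mathrm N\mathfrak q^{-1-\varepsilon}\ll\frac{L^{O(1)}}{D^{3/2}}.$$
After division by $H$, its $|\cdot|_0$-norm is $O(L^{O(1)}X^\eta/V)$, which tends to $0$.

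The second part involves only the characters $\|\cdot\|^{i\tau}$. With $u=(\frac12-s)L$ it is
$$\frac1{2\pi i\kappa}\int_{(-\eta)}\tilde G(s,1)D^{2s-1}Z(s,1)\big(1-e^{\Psi(u)}\big)\,ds.$$
The integrand is holomorphic for $-1<\mathrm{Re}\,s<\frac12$. The last factor decays rapidly on vertical lines, and the others grow at most polynomially. So we may move the contour to $\mathrm{Re}\,u=1$. After division by $H$ we obtain
$$\frac1{2\pi i}\int_{(1)}\frac{\tilde G(s,1)D^{2s-1}}H\cdot\frac{Z(s,1)}{\kappa L}\cdot\big(1-e^{\Psi(u)}\big)\,du.$$
The first two factors are bounded and converge pointwise, by Lemmas 4.1(b) and 4.2(b). The third is $O(|u|^{-2})$ by (4.2). Dominated convergence gives the second term of $\mathcal L(\phi)$. ∎

The constant coefficient in Proposition 5.1 shows that $\sum_f\omega_fh(t_f)\sim H$. Therefore $\mathrm{Avg}(\exp D_1(f,\phi))\to\mathcal L(\phi)$. Since $\theta<2$, Proposition A.1 gives the same limit for $\mathrm{SO}(2N)$. So all mixed moments of $1$-level densities with total support less than $\vartheta$ have the same limits in the two settings.

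In both settings, inclusion–exclusion over the set partitions $\Pi$ of $\{1,\dots,n\}$ gives
$$D_n=\sum_\Pi\prod_{J\in\Pi}(-2)^{|J|-1}(|J|-1)!\;D_1\Big(\prod_{j\in J}\phi_j\Big).\tag{5.2}$$
Each term is a product of $1$-level densities of total support at most $\theta$. The mean of $D_n$ over $\mathrm{SO}(2N)$ tends to $\mathcal W_n$ by [KS]. This proves Theorem 1.3. ∎

Corollaries 1.4 and 1.5 follow on computing $\vartheta$. In cases (2) and (3) of Corollary 1.4 we apply the theorem to $(1-e^{-t^2-1/4})h_{T,M}(t)$. On the spectrum this differs from $h_{T,M}$ by $O(e^{-|t|^2/2-T^2/8M^2})$. The difference is negligible, because $D_n(f)\ll(R(1+|t_f|))^{O(1)}$ by (4.1) and (5.2).

### 5.2. Proof of Theorem 1.6

Now $\mathrm{Avg}$ is a positive functional and all $\gamma_f^{(j)}$ are real. We need three facts.

(i) *We have $\mathrm{Avg}(|D_n|^2)\ll1$.* There is an even Schwartz function $\phi^+\ge\max_j|\phi_j|$ whose Fourier support is as small as we wish. To construct it, take an even Schwartz function $\phi_0\ge0$ with small Fourier support and $\phi_0\ge1$ on $[-1,1]$, and put
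$$\phi^+(x)=\sum_{m\in\mathbb Z}\phi_0(x-m)\max_j\sup_{|y-m|\le1}|\phi_j(y)|.$$
Then $|D_n|^2\le D_1(f,\phi^+)^{2n}$, and Proposition 5.1 applies.

(ii) *We have $\mathrm{Avg}(\lambda_f(\mathfrak n))=\delta_{\mathfrak n,(1)}+O(\mathrm N\mathfrak n\,R^{-1/3})$.* Proposition 3.2 and Lemmas 2.1 and 3.1 give $\mathrm{KB}(\mathfrak n;h)/H\ll\mathrm N\mathfrak n\,L^{O(1)}/V$. The Eisenstein term is bounded like the first term of (5.1).

(iii) *If $\mathfrak m\ne(1)$ has bounded norm, then $\mathrm{Avg}(\lambda_f(\mathfrak m^2)D_n)\to0$.* Repeat the proof of Proposition 5.1 with $E_{\mathfrak p}$ replaced by $U_{2m}E_{\mathfrak p}$ for each $\mathfrak p^m\|\mathfrak m$. This replaces boundedly many Euler factors by other bounded factors, so all the upper bounds persist. At these primes $E_{\mathfrak p}=1+O(1/L)$. Hence the new $b_{\mathfrak p}(0)$ is $O(1/L)$, and the new local factor of $Z(\frac12-u/L,1)$ is
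$$w^{2m}(1-e^{-2u\ell})+O(1/L).$$
This tends to $0$ for fixed $u$, so both main terms disappear.

Put $W_f=L(1,\mathrm{Ad}f)/\zeta_F(2)$, so that $\omega_fW_f$ does not depend on $f$. Let $Y=R^{1/20}$, and let $\sigma$ be a smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. We have
$$\sum_{\mathfrak m}\frac{\lambda_f(\mathfrak m^2)}{\mathrm N\mathfrak m^s}=\frac{L(s,\mathrm{Ad}f)}{\zeta_F(2s)}.$$
The Lindelöf bound, which follows from the Riemann hypothesis, then gives
$$W_f=\sum_{\mathfrak m}\frac{\lambda_f(\mathfrak m^2)}{\mathrm N\mathfrak m}\sigma\Big(\frac{\mathrm N\mathfrak m}Y\Big)+O\Big(Y^{-1/3}R^\varepsilon\prod_v\Big(1+\frac{t_{f,v}^2}{T_v^2}\Big)^{1/2}\Big).$$
The error has mean square $o(1)$, because $h_v(t)(1+t^2/T_v^2)$ is again a weight of type $(T_v,M_v)$, with a larger $K$.

Fix $Y_0$. By (ii) and the Hecke relations, the terms with $\mathrm N\mathfrak m>Y_0$ have mean square $O(Y_0^{-1/2})+o(1)$. By (i), (iii) and the Cauchy–Schwarz inequality,
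$$\mathrm{Avg}(W_fD_n)=\mathcal W_n+O(Y_0^{-1/4})+o(1).$$
Let $Y_0\to\infty$. We obtain
$$\sum_fh(t_f)D_n(f)=c^{-1}\zeta_F(2)D^{3/2}H\,(\mathcal W_n+o(1)).\tag{5.3}$$
The same holds for $n=0$, with $D_0=\mathcal W_0=1$. Dividing proves the first assertion.

Now fix $F$. Taking real and imaginary parts and writing $\phi_j=(\phi_j+\phi^+)-\phi^+$, we may assume that all $\phi_j\ge0$. Then $D_n\ge0$. Let $\nu_T$ be the positive measure that gives mass $T^{r_2-2d}D_n(f)$ to the point $(|t_{f,v}|^2/T^2)_v$, for each $f$.

For fixed $a_v>0$ and $\lambda>0$, apply (5.3) to the weights
$$h_v(t)=\big(1-e^{-\lambda(t^2+1/4)}\big)e^{-a_vt^2/T^2},$$
which have type $(T,T)$. On the spectrum the first factor lies between $1-e^{-\lambda/5}$ and $1$. Letting $T\to\infty$ and then $\lambda\to\infty$, we find
$$\int e^{-\sum_va_vy_v}\,d\nu_T(y)\to c_F\,\mathcal W_n\prod_v\int_{\mathbb R}e^{-a_vx^2}|x|^{d_v}dx,$$
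with $c_F>0$ depending only on $F$. By the continuity theorem for Laplace transforms, the mass of the unit cube tends to $c_F\mathcal W_n\prod_v\int_{-1}^1|x|^{d_v}dx$. Dividing by the case $n=0$ proves the second assertion. ∎

### 5.3. Proof of Corollary 1.7

A central zero has even order. So if $\phi\ge0$ and $\phi(0)=1$, then $D_1(f,\phi)\ge2$ whenever $L(\frac12,f)=0$, while $D_1(f,\phi)\ge0$ always. The proportion of vanishing values is thus at most $\frac12\mathcal W_1+o(1)$.

Take $\widehat\phi=g*g$, where $g$ is smooth and even, has compact support in $(-\vartheta/2,\vartheta/2)$ and has integral $1$. Let $g$ tend in $L^2$ to the constant $1/\vartheta$ on that interval. Then $\mathcal W_1\to2/\vartheta-1/(2\vartheta^2)$, and
$$1-\frac12\Big(\frac2\vartheta-\frac1{2\vartheta^2}\Big)=\Big(1-\frac1{2\vartheta}\Big)^2.\qquad∎$$

## Appendix A. The generating function for $\mathrm{SO}(2N)$

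For $U\in\mathrm{SO}(2N)$ with eigenvalues $z_j^{\pm1}$, define the densities by evaluating the periodic functions $\omega\mapsto\sum_m\phi_a(N(\omega+2\pi m)/\pi)$ at the eigenangles. By Poisson summation,
$$D_1(U,\phi)=\widehat\phi(0)+\sum_{k\ge1}x_k\mathrm{Tr}\,U^k,\qquad x_k=\frac1N\widehat\phi\Big(\frac k{2N}\Big).$$

**Proposition A.1.** *If $\theta<2$, then $\mathbb E\exp D_1(U,\phi)\to\mathcal L(\phi)$ as $N\to\infty$.*

*Proof.* Put $p(z)=\sum_{k\ge1}x_kz^k$, and define the Laurent polynomials
$$a(z)=e^{p(z)+p(1/z)},\qquad c(z)=e^{p(1/z)-p(z)}=\sum_mc_mz^m$$
over $\mathcal A$. We claim that
$$\mathbb E\prod_{j=1}^Na(z_j)=\exp\Big(\sum_{k\ge1}\big(x_{2k}+\tfrac12kx_k^2\big)\Big)\det(\delta_{ij}+c_{i+j})_{i,j\ge N}.\tag{A.1}$$
This is a case of the identities in [BE]. We include a short proof in our setting.

The symmetric Laurent polynomials have the basis $e_0=1$, $e_j=z^j+z^{-j}$. By the formulas of Weyl and Andréief, the left side of (A.1) is the minor, on the indices below $N$, of the operator $m_a$ of multiplication by $a$. Define
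$$T_+e_0=e_0,\qquad T_+e_j=z^je^{p(z)}+z^{-j}e^{p(1/z)}\quad(j\ge1),\qquad T_-g=\sum_{i\ge0}[z^i]\big(g(z)e^{p(1/z)}\big)\,e_i.$$
These operators are invertible and unitriangular, with $T_+$ raising indices and $T_-$ lowering them. Put $B=T_-m_a^{-1}T_+$. Direct calculation gives
$$Be_j=e_j+\sum_{i\ge0}c_{i+j}e_i\qquad(j\ge1),$$
so $B-1$ has only finitely many non-zero entries.

By triangularity, $m_a=T_+B^{-1}T_-$ and $B^{-1}$ have the same leading minors. Jacobi's identity for complementary minors gives (A.1) with $1/\det B$ in place of the exponential. To identify this factor, keep the $x_k$ fixed and let the rank grow. The determinant on the right becomes $1$. The moments of the $\mathrm{Tr}\,U^k$ become those of independent Gaussians with variance $k$ and mean $1$ or $0$, according as $k$ is even or odd [HR]. This proves (A.1).

The monomial $\xi_J$ occurs in $c_m$ only if $|m|\le2N\theta_J$. Since $\theta<2$, we have $c_mc_{m'}=0$ whenever $m,m'\ge2N$. So the determinant in (A.1) equals $1+\sum_{i\ge N}c_{2i}$.

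Put $z=e^{u/2N}$ and $\Psi_N(u)=x_0+p(z)+p(1/z)$. The Laurent polynomial $c(z)e^{\Psi_N(u)}=e^{x_0+2p(1/z)}$ contains no positive power of $z$. Hence
$$\sum_{i\ge N}c_{2i}=\frac1{2\pi i}\int_{1-2\pi iN}^{1+2\pi iN}c(z)\big(1-e^{\Psi_N(u)}\big)\frac{e^{-u}\,du}{2N(1-e^{-u/N})}.$$
On this segment $c(z)$ and the last fraction are uniformly bounded. By Poisson summation and (4.2),
$$\Psi_N(u)=\sum_{m\in\mathbb Z}\Psi(u+4\pi iNm)\ll|u|^{-2}.$$
For fixed $u$ we have $p(z^{\pm1})\to P(\pm u)$, and the exponent in (A.1) tends to $Q$. Dominated convergence completes the proof. ∎
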